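\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{AS}{Assumption (S)}
\newtheorem*{AE}{Assumption (E)}
\newtheorem*{AC}{Assumption (C)}
\newtheorem*{AT}{Assumption (T)}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\A{{\mathbb A}}
\def\HH{{\mathbb H}}
\def\P{{\mathcal P}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\RR{{\mathcal R}}

\title[Existence for mean field games in the weak formulation]{Existence for mean field games in the weak formulation: a short proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

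\begin{abstract}
The existence theorem of Carmona and Lacker for mean field games in the weak formulation is revisited. As stated, the theorem is false: a one-dimensional game with continuous data meets all of its hypotheses and has no equilibrium. The failure comes from ties in the maximization of the Hamiltonian, combined with interaction through the controls. Under one more assumption on these ties, the theorem is given a short proof by applying Kakutani's theorem to Girsanov densities. The new assumption is automatic when players interact only through their states or when maximizers are unique, and it holds in the price impact and flocking models for which the theorem was designed. Without it, equilibria are shown to exist up to an arbitrarily small loss of optimality.
\end{abstract}

\maketitle

\section{Introduction}

Mean field games, which go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}, replace a large symmetric stochastic game by the problem of one player facing a continuum. In the version considered here, the population is described by a law $\mu$ on path space and a flow $(q_t)$ of laws on the control space. The player chooses $\alpha$ to maximize
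\[
\E\left[\int_0^Tf(t,X,\mu,q_t,\alpha_t)dt+g(X,\mu)\right],\qquad dX_t=b(t,X,\mu,\alpha_t)dt+\sigma(t,X)dW_t .
\]
An equilibrium is a pair $(\mu,q)$ for which some optimal control gives $X$ the law $\mu$ and gives $\alpha_t$ the law $q_t$.

Carmona and Lacker \cite{CL} studied this problem in the weak formulation, where a control acts by a change of measure. This allows the data to be path-dependent and merely measurable in the state. Their main result, \cite[Theorem 3.5]{CL}, asserts that an equilibrium exists if the data are continuous in $(\mu,q,a)$ and the maximizers of the Hamiltonian form convex sets. Their argument uses a backward stochastic differential equation (BSDE) for the value, Young measures for the flow $q$, the stability theorem of Hu and Peng \cite{HP}, and an extension of Kakutani's theorem derived from Cellina's approximation theorem \cite{Ce}.

Two later lines of work are close to ours. The first enlarges the class of controls. Lacker \cite{La} uses relaxed controls for games without interaction through the controls, and Djete \cite{Dj} obtains measure-valued and $\epsilon$-optimal equilibria for games with such interaction. Both require continuity in the state. The second line keeps the weak formulation and solves a McKean--Vlasov BSDE, as in Possama\"i and Tangpi \cite{PT} and Horst and Sato \cite{HS}. There the optimal drift is assumed to be a Lipschitz function of the adjoint variable. The proof in \cite{HS}, which allows unbounded controls, again rests on Young measures and a stability theorem adapted to them.

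Our purpose is to give a simpler proof of the theorem of \cite{CL}. \emph{We do not prove it at full strength, because at full strength it is false.} Theorem \ref{th:counter} gives a counterexample, and Remark \ref{re:gap} locates the error in the original argument. We know of no earlier mention of either. We prove two substitutes. Theorem \ref{th:exist} has the original conclusion under one additional assumption (T). This assumption is automatic if $f$ does not depend on $q$ or if the Hamiltonian has unique maximizers, and it holds in both applications of \cite{CL}. Theorem \ref{th:eps} needs no additional assumption, nor even the convexity, and gives equilibria in which the control is $\epsilon$-optimal.

Three observations make the proof short. First, convexity of the sets of maximizers forces every subgradient of the maximized Hamiltonian to be the drift of some maximizer. Second, the Girsanov densities of the optimal controls are therefore described by \emph{linear} inequalities, so the convexity and closed graph required by Kakutani's theorem are immediate. Third, the flow $q$ affects the player only through one random variable, which ranges over a norm-compact subset of $L^2$ and can be added to the terminal reward. We thus need no Young measures, relaxed controls, special stability theorem or special fixed point theorem, and we use no result of \cite{CL}.

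Several ingredients are borrowed. The convexity and weak compactness of sets of Girsanov densities are due to Bene\v{s} \cite{Be} and to Duncan and Varaiya \cite{DV}. The BSDE verification argument is classical \cite{EPQ,HL} and is the one used in \cite{CL}. Lemma \ref{le:sub} uses Minty's change of variables \cite{Mi}. Topological proofs of convexity of this kind are familiar from Chebyshev sets \cite{Kl}; see also \cite{CDRS}. Theorem \ref{th:eps} parallels a result of \cite{Dj}, and its proof combines a partition of unity, as in \cite{Ce}, with the usual chattering construction. The counterexample is in the spirit of the static games without pure equilibria of Rath, Sun and Yamashige \cite{RSY}, with time in the role of the players' names.

Section \ref{se:mfg} sets up the game and states the results, and Section \ref{se:disc} discusses assumption (T). The two existence theorems are proved in Section \ref{se:proofs}, and the counterexample in Section \ref{se:counter}, which can be read independently of Section \ref{se:proofs}.

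\section{Mean field games}\label{se:mfg}

\subsection{Construction of the game}
The setting and the assumptions (S), (E) and (C) are those of \cite{CL}. Let $\C=C([0,T];\R^d)$, with the supremum norm, and fix a Borel function $\psi:\C\to[1,\infty)$. Write $\P_\psi(\C)$ for the probability measures on $\C$ that integrate $\psi$. This set carries the topology $\tau_\psi$ generated by the maps $\mu\mapsto\int\phi\,d\mu$, for measurable $\phi$ with $\phi/\psi$ bounded.

On $\Omega=\R^d\times\C$, let $P$ be the product of an initial law $\lambda_0$ and Wiener measure. Let $(\xi,W)$ be the coordinates and $(\F_t)$ their completed filtration. We write $L^2$ for the separable Hilbert space $L^2(\F_T,P)$, and $\HH^2$ for the progressive processes that are square integrable for $dt\times dP$. For processes, ``a.e.'' refers to $dt\times dP$.

\begin{AS}[In force throughout]\
\begin{enumerate}[(S.1)]
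\item Controls take values in a compact convex subset $A$ of a normed space, and $\A$ is the set of progressive $A$-valued processes. The functions $\sigma(t,x)\in\R^{d\times d}$ and $b(t,x,\mu,a)\in\R^d$ are progressive in $(t,x)\in[0,T]\times\C$, and $b$ is continuous in $a$.
\item The equation $dX_t=\sigma(t,X)dW_t$, $X_0=\xi$, has a unique strong solution, and $\psi(X)\in L^2$. Outside a null set, which we discard, $\sigma(t,X)>0$ and $|\sigma^{-1}b(t,X,\mu,a)|\le\kappa$ for all $(t,\mu,a)$, where $\kappa$ is a constant.
\item The real function $f(t,x,\mu,q,a)$ is progressive in $(t,x)$ and continuous in $a$. The real function $g(x,\mu)$ is Borel in $x$. Here $q$ ranges over the space $\P(A)$ of probability measures on $A$, with the weak topology.
\item $|f|+|g|\le c\,(\psi(x)+\rho(\int\psi\,d\mu))$ for a constant $c$ and an increasing function $\rho:[0,\infty)\to[0,\infty)$.
\item $f(t,x,\mu,q,a)=f_1(t,x,\mu,a)+f_2(t,x,\mu,q)$.
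\end{enumerate}
\end{AS}

For a progressive $\R^d$-valued process $u$ with $|u|\le\kappa$, put
\[
\mathcal E(u)=\exp\left(\int_0^Tu_t\cdot dW_t-\frac12\int_0^T|u_t|^2dt\right).
\]
Set $\theta_t(\mu,a)=\sigma^{-1}b(t,X,\mu,a)$. For $\alpha\in\A$, let $P^{\mu,\alpha}$ be the measure with density
\[
D^{\mu,\alpha}=\mathcal E\big(\theta_\cdot(\mu,\alpha_\cdot)\big)
\]
with respect to $P$. It agrees with $P$ on $\F_0$, and under it $W^{\mu,\alpha}=W-\int_0^\cdot\theta_t(\mu,\alpha_t)dt$ is a Wiener process. For a measurable flow $q:[0,T]\to\P(A)$, the reward and the value are
\[
J^{\mu,q}(\alpha)=\E^{\mu,\alpha}\left[\int_0^Tf(t,X,\mu,q_t,\alpha_t)dt+g(X,\mu)\right],\qquad V^{\mu,q}=\sup_{\alpha\in\A}J^{\mu,q}(\alpha).
\]

\begin{definition}
Let $\epsilon\ge0$. The pair $(\mu,q)$ is an \emph{$\epsilon$-solution of the MFG} if some $\alpha\in\A$ satisfies $J^{\mu,q}(\alpha)\ge V^{\mu,q}-\epsilon$ and
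\begin{equation}\label{eq:consistent}
P^{\mu,\alpha}\circ X^{-1}=\mu,\qquad P^{\mu,\alpha}\circ\alpha_t^{-1}=q_t\quad\text{for a.e. }t.
\end{equation}
A \emph{solution} is a $0$-solution.
\end{definition}

\subsection{Existence and nonexistence}
Let $\P_X$ be the set of $\mu\in\P_\psi(\C)$ equivalent to $P\circ X^{-1}$. Wherever $\sigma(t,x)$ is invertible, let $A(t,x,\mu,z)$ be the set of maximizers of the Hamiltonian
\[
a\mapsto f(t,x,\mu,q,a)+z\cdot\sigma^{-1}b(t,x,\mu,a),\qquad z\in\R^d.
\]
This set is nonempty and compact, and by (S.5) it is the same for all $q$.

\begin{AE}
For each $(t,x)$, the functions $b$, $f$ and $g$ are sequentially continuous in $(\mu,q,a)\in\P_X\times\P(A)\times A$.
\end{AE}

\begin{AC}
Every set $A(t,x,\mu,z)$ is convex.
\end{AC}

Theorem 3.5 of \cite{CL} states that (E) and (C) imply the existence of a solution. We need one more condition. For each $(t,\mu)$, let $\G_{t,\mu}$ be the set of continuous functions $\phi:A\to\R$ that are constant on each set $A(t,x,\mu,z)$. The constant may depend on $(x,z)$.

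\begin{AT}[Ties]
For each $(t,\mu)$, if $q,q'\in\P(A)$ satisfy $\int\phi\,dq=\int\phi\,dq'$ for all $\phi\in\G_{t,\mu}$, then $f_2(t,x,\mu,q)-f_2(t,x,\mu,q')$ does not depend on $x$.
\end{AT}

Informally, the way the population breaks ties may shift a player's reward by a constant, but may not change the player's incentives.

\begin{theorem}\label{th:exist}
Under (E), (C) and (T), the MFG has a solution.
\end{theorem}

\begin{theorem}\label{th:eps}
Under (E), the MFG has an $\epsilon$-solution for every $\epsilon>0$.
\end{theorem}

The next result shows that (T) cannot be dropped from the first theorem, and that $\epsilon$ cannot be zero in the second, even under (C). It uses the Weierstrass function
\[
w(t)=2+\sum_{n\ge1}2^{-n}\cos(16^n\pi t)\in[1,3].
\]

\begin{theorem}\label{th:counter}
Let $d=T=1$, $\lambda_0=\delta_0$, $A=[-1,1]$, $\psi(x)=1+\|x\|$, $\sigma=1$, $b=a$, $g=0$ and
\[
f(t,x,\mu,q,a)=-a\,w(t)\int_\C x'_t\,\mu(dx')+x_t\left(1-\Big(\int_Aa'\,q(da')\Big)^2\right).
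\]
Then (S), (E) and (C) hold, but the MFG has no solution.
\end{theorem}

\section{Discussion of the assumptions and examples}\label{se:disc}

In each of the following cases (T) holds, so Theorem \ref{th:exist} gives the statement of \cite{CL} with no further hypothesis.

\begin{example}[Interaction through the states]
If $f_2$ does not depend on $q$, or does not depend on $x$, then (T) is trivial. This covers the flocking and rank-based models of \cite{CL}.
\end{example}

\begin{example}[Unique maximizers]
If every $A(t,x,\mu,z)$ is a singleton, then $\G_{t,\mu}$ contains all continuous functions. The premise of (T) then forces $q=q'$, so $f_2$ may be arbitrary. In particular, the existence assertion of \cite[Corollary 3.9]{CL} is valid.
\end{example}

\begin{example}[Price impact]
In the price impact model of \cite{CL}, $A$ is an interval, $b=a$, $\sigma$ is constant, and
\[
f=\gamma x_t\int_Ac'\,dq-c(a)-k(t,x_t),
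\]
where the transaction cost $c$ is convex and continuously differentiable. The maximizers of $za/\sigma-c(a)$ form either a point or an interval on which $c'=z/\sigma$. Hence $c'\in\G_{t,\mu}$, and (T) holds even if $c$ is not strictly convex.
\end{example}

\begin{remark}\label{re:gap}
The error in \cite{CL} is in Proposition 7.4 there. It asserts that $x\in\phi(x,\Gamma(x))$ has a solution when $K$ is compact, convex and metrizable, $E$ is a normed space, $\Gamma:K\to2^E$ is upper hemicontinuous with closed convex values, and $\phi:K\times E\to K$ is continuous. For a counterexample, take $K=[0,1]$, $E=\R$, $\phi(x,y)=1/(1+|y|)$, $\Gamma(0)=[1,\infty)$, and $\Gamma(x)=[1/x,\infty)$ for $x>0$. The proof uses compactness of $\Gamma(K)$, which requires compact values. In the application, the values are sets of optimal controls with the $L^1$ norm, and these are not compact if ties occur on a set of positive measure.
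\end{remark}

\section{Proofs of the existence theorems}\label{se:proofs}

Assumption (E) holds throughout this section. Besides basic stochastic calculus, we use three standard results.

\begin{enumerate}[(a)]
\item \emph{Kakutani--Fan--Glicksberg} \cite[Corollary 17.55]{AB}. Let $K$ be a nonempty compact convex subset of a Hausdorff locally convex space. A set-valued map from $K$ to $K$ with closed graph and nonempty convex values has a fixed point.
\item \emph{Measurable selection} \cite[Theorem 18.19]{AB}. If a real function $F(s,a)$ is measurable in $s$ and continuous in $a\in A$, then $\min_aF(s,a)$ is measurable and is attained at a measurable function of $s$.
\item \emph{Lipschitz BSDEs} \cite{PP}, \cite[Section 2.1]{EPQ}. Let $\chi\in L^2$, and let $G_t(z)$ be progressive and $\kappa$-Lipschitz in $z$, with $G(0)\in\HH^2$. Then
\[
Y_t=\chi+\int_t^TG_s(Z_s)ds-\int_t^TZ_s\cdot dW_s
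\]
has a unique square integrable adapted solution. If $Z'$ corresponds to other such data $(\chi',G')$, then
\[
\|Z-Z'\|_{\HH^2}\le C_{\kappa,T}\big(\|\chi-\chi'\|_{L^2}+\|G(Z)-G'(Z)\|_{\HH^2}\big).
\]
The initial variable $\xi$ changes nothing here, since martingale representation holds for $(\F_t)$ \cite[Theorem III.4.33]{JS}.
\end{enumerate}

Fix $a_0\in A$ and $q_0\in\P(A)$. In (S.5) we may take
\[
f_1=f(t,x,\mu,q_0,a),\qquad f_2=f(t,x,\mu,q,a_0)-f(t,x,\mu,q_0,a_0).
\]
Then $f_1$ and $f_2$ inherit the measurability, growth and continuity of $f$, and (T) is unaffected. Abbreviate
\[
h_t(\mu,z,a)=f_1(t,X,\mu,a)+z\cdot\theta_t(\mu,a),\qquad H_t(\mu,z)=\max_{a\in A}h_t(\mu,z,a).
\]
The function $H$ is $\kappa$-Lipschitz in $z$.

\subsection{A result of convex analysis}
The following lemma is the only place where (C) is used.

\begin{lemma}\label{le:sub}
Let $\ell:A\to\R$ and $\theta:A\to\R^d$ be continuous, and let $H(z)=\max_a(\ell(a)+z\cdot\theta(a))$. Suppose that the set $A(z)$ of maximizers is convex for every $z$. Then the subdifferential of $H$ is $\partial H(z)=\theta(A(z))$.
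\end{lemma}

\begin{proof}
If $a\in A(z)$, then $H(z')\ge H(z)+\theta(a)\cdot(z'-z)$ for all $z'$, so $\theta(a)\in\partial H(z)$. Conversely, let $u\in\partial H(z)$. The map $a\mapsto A(z+u-\theta(a))$ has closed graph and nonempty convex values, so by (a) it has a fixed point $a$. Put $z'=z+u-\theta(a)$. Then $a\in A(z')$, so $\theta(a)\in\partial H(z')$. Adding the subgradient inequalities at $z$ and $z'$ gives
\[
0\le(\theta(a)-u)\cdot(z'-z)=-|\theta(a)-u|^2.
\]
Hence $\theta(a)=u$ and $z'=z$.
\end{proof}

\subsection{The domain of the fixed point problem}
Give the set
\[
\D=\{\mathcal E(u):u\text{ progressive},\ |u|\le\kappa\}
\]
the weak topology of $L^2$. For $D\in\D$, let $DP$ be the measure with density $D$, and let $\mu_D=(DP)\circ X^{-1}$.

\begin{lemma}\label{le:D}
The set $\D$ is convex, compact and metrizable, and $D\mapsto\mu_D$ is a continuous map from $\D$ to $\P_X$.
\end{lemma}

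\begin{proof}
We claim that $\D$ consists of the variables $1+\int_0^Tv_t\cdot dW_t$, where $v\in\HH^2$ and
\begin{equation}\label{eq:v}
|v_t|\le\kappa M_t\quad\text{a.e.},\qquad M_t:=1+\int_0^tv_s\cdot dW_s.
\end{equation}
Indeed, \eqref{eq:v} says that $v=Mu$ a.e.\ for a progressive $u$ with $|u|\le\kappa$, that is, $dM_t=M_tu_t\cdot dW_t$. Condition \eqref{eq:v} defines a closed convex subset of $\HH^2$. By It\^o's isometry, $\D$ is convex and norm-closed. Since $\E[\mathcal E(u)^2]\le e^{\kappa^2T}$, it is also bounded, and hence weakly compact and metrizable. Finally, $D>0$, and $\int\phi\,d\mu_D=\E[D\phi(X)]$ with $\phi(X)\in L^2$ whenever $\phi/\psi$ is bounded.
\end{proof}

In particular, $\int\psi\,d\mu_D$ is bounded on $\D$. By (S.4), there is a constant $C$ such that $|f_1|$, $|f_2|$ and $|g|$ are at most $C\psi(x)$ whenever $\mu=\mu_D$. By (E), $h_t(\mu_D,z,a)$ is continuous in $(D,z,a)$, and so $H_t(\mu_D,z)$ is continuous in $(D,z)$.

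We record the effect of the population's controls in one centered random variable. For $D\in\D$, $q\in\P(A)$ and $\alpha\in\A$, let
\begin{align*}
F_t(D,q)&=f_2(t,X,\mu_D,q)-\E[f_2(t,X,\mu_D,q)],\\
R(D,\alpha)&=\int_0^TF_t\big(D,(DP)\circ\alpha_t^{-1}\big)dt.
\end{align*}
The flow $t\mapsto(DP)\circ\alpha_t^{-1}$ is measurable by Fubini's theorem. By dominated convergence, each $F_t$ is continuous from the compact metric space $\D\times\P(A)$ into $L^2$ with its norm. These maps are bounded uniformly in $t$.

\begin{lemma}\label{le:R}
All the variables $R(D,\alpha)$ lie in one convex norm-compact set $\RR\subset L^2$.
\end{lemma}

\begin{proof}
Fix an orthonormal basis of $L^2$. For $k\ge0$, let $\Pi_k$ be the projection that deletes the first $k$ coordinates, and let $\delta_k(t)=\max_{D,q}\|\Pi_kF_t(D,q)\|_{L^2}$. This function is bounded, and it is measurable because it is a supremum over a countable dense set. By Dini's theorem, $\delta_k(t)\downarrow0$ for each $t$, so $\int_0^T\delta_k(t)dt\to0$. The set
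\[
\RR=\left\{\eta\in L^2:\|\Pi_k\eta\|_{L^2}\le\int_0^T\delta_k(t)dt\ \text{ for all }k\ge0\right\}
\]
is therefore closed, convex and totally bounded. It contains $R(D,\alpha)$ by Minkowski's inequality.
\end{proof}

We will find a fixed point in the compact, convex, metrizable set $K=\D\times\RR$, with the weak topology on the first factor and the norm topology on the second.

\subsection{The control problem}
For $y=(D,\eta)\in K$, let $(Y^y,Z^y)$ solve
\begin{equation}\label{eq:bsde}
Y_t=g(X,\mu_D)+\eta+\int_t^TH_s(\mu_D,Z_s)ds-\int_t^TZ_s\cdot dW_s.
\end{equation}
Define
\begin{align*}
r_t(y,a)&=H_t(\mu_D,Z^y_t)-h_t(\mu_D,Z^y_t,a)\ge0,\\
\A(y)&=\{\alpha\in\A:r_t(y,\alpha_t)=0\ \text{a.e.}\}.
\end{align*}
The set $\A(y)$ is nonempty by (b).

\begin{lemma}\label{le:bsde}
The map $y\mapsto Z^y$ is continuous from $K$ to $\HH^2$. Moreover, suppose that $y=(D,\eta)\in K$ and $\alpha\in\A$ satisfy
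\begin{equation}\label{eq:fixed}
D=D^{\mu_D,\alpha},\qquad\eta=R(D,\alpha).
\end{equation}
Then $\mu=\mu_D$ and $q_t=(DP)\circ\alpha_t^{-1}$ satisfy \eqref{eq:consistent}, and
\begin{equation}\label{eq:regret}
V^{\mu,q}-J^{\mu,q}(\alpha)=\E\left[D\int_0^Tr_t(y,\alpha_t)dt\right].
\end{equation}
\end{lemma}

\begin{proof}
Let $(D^n,\eta^n)\to y=(D,\eta)$. By dominated convergence, the terminal conditions in \eqref{eq:bsde} converge in $L^2$, and $H(\mu_{D^n},Z^y)\to H(\mu_D,Z^y)$ in $\HH^2$. Continuity now follows from the estimate in (c).

Assume \eqref{eq:fixed}. Then \eqref{eq:consistent} is immediate, and $\eta=\int_0^Tf_2(t,X,\mu,q_t)dt-c_0$ for a constant $c_0$. For any $\beta\in\A$, equation \eqref{eq:bsde} at time $0$ reads
\[
Y^y_0+c_0=g(X,\mu)+\int_0^T\big(f(t,X,\mu,q_t,\beta_t)+r_t(y,\beta_t)\big)dt-\int_0^TZ^y_t\cdot dW^{\mu,\beta}_t.
\]
Since $D^{\mu,\beta}\in L^2$ and $Z^y\in\HH^2$, the variable $(\int_0^T|Z^y_t|^2dt)^{1/2}$ is $P^{\mu,\beta}$-integrable. The stochastic integral therefore has mean zero under $P^{\mu,\beta}$, and
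\[
J^{\mu,q}(\beta)=\E[Y^y_0]+c_0-\E^{\mu,\beta}\int_0^Tr_t(y,\beta_t)dt.
\]
As $r\ge0$ and $\A(y)\neq\emptyset$, we get $V^{\mu,q}=\E[Y_0^y]+c_0$. Taking $\beta=\alpha$ gives \eqref{eq:regret}.
\end{proof}

\subsection{Proof of Theorem \ref{th:exist} (existence)}
For $y=(D,\eta)\in K$, write $\mu=\mu_D$ and $Z=Z^y$, and define the nonempty sets
\[
\Gamma_1(y)=\{D^{\mu,\alpha}:\alpha\in\A(y)\}\subset\D,\qquad\Gamma_2(y)=\{R(D,\alpha):\alpha\in\A(y)\}\subset\RR.
\]

\emph{Step 1: $\Gamma_1$ has convex values and closed graph.}
Let $u$ be progressive with $|u|\le\kappa$. Then $u=\theta(\mu,\alpha)$ a.e.\ for some $\alpha\in\A(y)$ if and only if
\begin{equation}\label{eq:subgrad}
u_t\in\partial_zH_t(\mu,Z_t)\quad\text{a.e.}
\end{equation}
This follows from Lemma \ref{le:sub}. For the ``if'' part, use (b) to choose a progressive $\alpha_t$ minimizing $r_t(y,a)+|\theta_t(\mu,a)-u_t|$; by the lemma, the minimum is zero a.e.

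For each bounded progressive $\R^d$-valued process $\zeta$, set
\[
G^\zeta(y)=\int_0^T\big(H_t(\mu,Z_t+\zeta_t)-H_t(\mu,Z_t)\big)dt-\int_0^T\zeta_t\cdot dW_t.
\]
By Girsanov's theorem,
\[
\E[\mathcal E(u)G^\zeta(y)]=\E\left[\mathcal E(u)\int_0^T\big(H_t(\mu,Z_t+\zeta_t)-H_t(\mu,Z_t)-u_t\cdot\zeta_t\big)dt\right].
\]
If \eqref{eq:subgrad} holds, this is nonnegative for every $\zeta$. If \eqref{eq:subgrad} fails, there is a rational vector $z$ such that $H_t(\mu,Z_t+z)-H_t(\mu,Z_t)<u_t\cdot z$ on a progressive set $B$ of positive measure. The expectation is then negative for $\zeta=z1_B$. Hence
\begin{equation}\label{eq:linear}
\Gamma_1(y)=\{D'\in\D:\E[D'G^\zeta(y)]\ge0\text{ for all }\zeta\},
\end{equation}
which is convex.

The integrand of the time integral in $G^\zeta(y)$ is bounded by $\kappa|\zeta|$. By Lemma \ref{le:bsde} and the continuity of $H$, it converges in measure along any convergent sequence in $K$. So $y\mapsto G^\zeta(y)$ is norm-continuous into $L^2$, and $(y,D')\mapsto\E[D'G^\zeta(y)]$ is continuous on $K\times\D$. By \eqref{eq:linear}, the graph of $\Gamma_1$ is closed.

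\emph{Step 2: $\Gamma_2$ is single-valued and continuous.}
Let $y^n=(D^n,\eta^n)\to y$, $\alpha^n\in\A(y^n)$ and $\alpha\in\A(y)$. We show that $R(D^n,\alpha^n)\to R(D,\alpha)$; constant sequences then show that $\Gamma_2$ is single-valued. Arguing along subsequences, we may assume that $Z^{y^n}\to Z$ a.e. Put $q^n_t=(D^nP)\circ(\alpha^n_t)^{-1}$ and $q_t=(DP)\circ\alpha_t^{-1}$.

Fix $t$ outside a Lebesgue null set. By continuity of $h$, almost surely every cluster point of $(\alpha_t^n)_n$ lies in $A(t,X,\mu,Z_t)$, and so does $\alpha_t$. Thus, for $\phi\in\G_{t,\mu}$, we have $\phi(\alpha^n_t)\to\phi(\alpha_t)$ almost surely, and hence in $L^2$. Since $D^n\to D$ weakly,
\[
\int\phi\,dq^n_t=\E[D^n\phi(\alpha^n_t)]\to\E[D\phi(\alpha_t)]=\int\phi\,dq_t.
\]
By (T) and the centering of $F_t$, every cluster point $q'$ of $(q^n_t)_n$ satisfies $F_t(D,q')=F_t(D,q_t)$. As $\P(A)$ is compact and $F_t$ is continuous, $F_t(D^n,q^n_t)\to F_t(D,q_t)$ in $L^2$. Bounded convergence in $t$ gives $R(D^n,\alpha^n)\to R(D,\alpha)$.

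\emph{Step 3: Conclusion.}
By (a), there is $y=(D,\eta)\in\Gamma_1(y)\times\Gamma_2(y)$. Choose $\alpha\in\A(y)$ with $D=D^{\mu_D,\alpha}$. Since $\Gamma_2(y)$ is a singleton, $\eta=R(D,\alpha)$ for this same $\alpha$. So \eqref{eq:fixed} holds and the right side of \eqref{eq:regret} is zero. Lemma \ref{le:bsde} yields a solution of the MFG. \qed

\subsection{Proof of Theorem \ref{th:eps} (approximate solutions)}
Fix $\delta>0$, and let $\Delta(y,\beta)=\E\int_0^Tr_t(y,\beta_t)^2dt$. For fixed $\beta\in\A$, the process $r(y,\beta)$ depends continuously on $y$ in $\HH^2$. This follows from Lemma \ref{le:bsde}, the continuity of $h$ and $H$, and the bound $r\le2C\psi(X)+2\kappa|Z^y|$. Since every $\A(y)$ is nonempty, the open sets $\{y:\Delta(y,\beta)<\delta\}$ cover $K$. Choose $\beta^1,\dots,\beta^k$ giving a finite subcover, and let $\rho_i(y)$ be proportional to $(\delta-\Delta(y,\beta^i))^+$, with $\sum_i\rho_i(y)=1$.

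Cut $[0,T]$ into $N$ equal intervals, and cut each of these into $k$ consecutive pieces in the proportions $\rho_1(y),\dots,\rho_k(y)$. Let $B^N_i(y)$ be the union of the $i$th pieces. Define $\alpha^{N,y}\in\A$ to equal $\beta^i$ on $B^N_i(y)$. The map
\[
y=(D,\eta)\mapsto\big(D^{\mu_D,\alpha^{N,y}},R(D,\alpha^{N,y})\big)
\]
is continuous from $K$ to $K$. Indeed, if $y^n\to y$, then for all but finitely many $t$ we have $\alpha^{N,y^n}_t=\alpha^{N,y}_t$ for large $n$. The drifts then converge boundedly a.e., so the densities converge in probability, and hence weakly. The laws appearing in $R$ converge for a.e.\ $t$, so the second component converges too. By (a) there is a fixed point $y^N$, and it satisfies \eqref{eq:fixed} with $\alpha^N=\alpha^{N,y^N}$.

Pass to a subsequence with $y^N\to y$. The indicator of $B_i^N(y^N)$ converges weak$^*$ in $L^\infty[0,T]$ to the constant $\rho_i(y)$. The function $t\mapsto\E[r_t(y^N,\beta^i_t)^2]$ converges in $L^1[0,T]$. Therefore
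\[
\Delta(y^N,\alpha^N)=\sum_{i=1}^k\int_{B^N_i(y^N)}\E[r_t(y^N,\beta^i_t)^2]dt\to\sum_{i=1}^k\rho_i(y)\Delta(y,\beta^i)<\delta.
\]
For large $N$, the Cauchy--Schwarz inequality bounds the right side of \eqref{eq:regret} by $(e^{\kappa^2T}T\delta)^{1/2}$. This is at most $\epsilon$ if $\delta$ is small. \qed

\section{Proof of the nonexistence theorem}\label{se:counter}

We need one property of the function $w$. It is classical, and we include a proof.

\begin{lemma}\label{le:w}
If the restriction of $w$ to a measurable set $B\subset[0,1]$ is Lipschitz, then $B$ is Lebesgue null.
\end{lemma}

\begin{proof}
Let $s=16^{-n}$. Replacing $t$ by $t+s$ in the series for $w$ leaves the terms of index $k>n$ unchanged and reverses the sign of the $n$th term. It moves the earlier terms by a total of at most
\[
\sum_{k<n}2^{-k}16^{k-n}\pi\le2^{-n}\pi/7<2^{-n-1}.
\]
So $|w(t+s)-w(t)|\ge2^{-n-1}=8^ns/2$ whenever $|\cos(16^n\pi t)|\ge1/2$. Such $t$ fill two thirds of any interval of length $s$.

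Suppose $B$ has a density point $t_0$. For large $n$, the set $[t_0,t_0+2s]\setminus B$ has measure less than $2s/3$. Hence one such $t\in[t_0,t_0+s]$ has both $t\in B$ and $t+s\in B$. The difference quotients of $w$ on $B$ are then unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter}]
Here $X=W$, $|\sigma^{-1}b|\le1$ and $|f|\le\psi(x)+3\int\psi\,d\mu$, and $f$ is visibly of the form (S.5). The remaining parts of (S) are clear. The means of $\mu$ and $q$ that appear in $f$ are continuous in the respective topologies, so (E) holds. The Hamiltonian is affine in $a$, so (C) holds.

Suppose that $(\mu,q)$ is a solution, with optimal control $\alpha$. Define
\[
v_t=\int_Aa\,q_t(da),\qquad m_t=\int_\C x_t\,\mu(dx),\qquad p_t=\int_t^1(1-v_s^2)ds.
\]
For every $\beta\in\A$ we have $\E^{\mu,\beta}[X_t]=\int_0^t\E^{\mu,\beta}[\beta_s]ds$. By Fubini's theorem,
\[
J^{\mu,q}(\beta)=\int_0^1S_t\,\E^{\mu,\beta}[\beta_t]dt,\qquad\text{where }S_t=p_t-w(t)m_t.
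\]
The deterministic control $\operatorname{sgn}S_t$ earns $\int_0^1|S_t|dt$. By \eqref{eq:consistent}, $\E^{\mu,\alpha}[\alpha_t]=v_t$ for a.e.\ $t$. So optimality of $\alpha$ and \eqref{eq:consistent} give
\begin{equation}\label{eq:bang}
v_t=\operatorname{sgn}S_t\ \text{ for a.e. $t$ with }S_t\ne0,\qquad m_t=\int_0^tv_sds.
\end{equation}
In particular, $m$ and $p$ are Lipschitz.

We claim that $S_t\neq0$ for a.e.\ $t$. For each integer $j\geq1$, the function $w=p/m$ is Lipschitz on $\{S=0,\ |m|\ge1/j\}$, so this set is null by Lemma \ref{le:w}. On $\{S=0,\ m=0\}$, both $m$ and $p$ vanish, so their derivatives vanish at almost every point of this set. At such a point $v_t=0$ and $1-v_t^2=0$, which is impossible. This proves the claim.

By \eqref{eq:bang}, $|v_t|=1$ for a.e.\ $t$. Hence $p\equiv0$ and $S=-wm$. Since $w>0$, we get $v_t=-\operatorname{sgn}m_t$ for a.e.\ $t$, and so
\[
m_t^2=2\int_0^tm_sv_s\,ds=-2\int_0^t|m_s|ds\le0.
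\]
Thus $m\equiv0$, which contradicts $|v_t|=1$ a.e.
\end{proof}

\begin{remark}
The argument uses a control only through its mean at each time. Allowing randomized or relaxed controls therefore does not restore existence, as long as $q_t$ remains the law of the action at time $t$. The $\epsilon$-solutions of Theorem \ref{th:eps} are easy to see here: let all players switch rapidly and simultaneously between $1$ and $-1$. Then $p\equiv0$, and $m$ and $S$ are small. The laws $q_t$ oscillate between $\delta_1$ and $\delta_{-1}$, and in the limit they define only a measure-valued equilibrium, of the kind studied in \cite{Dj}.
\end{remark}

\section{Conclusions}

The existence theorem of \cite{CL} can fail when the way the population breaks ties affects the incentives of a player. Once (T) excludes this, the theorem follows from the classical fixed point theorem, because the optimal densities are described by the linear inequalities \eqref{eq:linear}. The corrected statement still allows path dependence, discontinuity in the state and nonunique optimal controls, and it covers both applications of \cite{CL}. Assumption (T) is sufficient, but we do not claim that it is necessary for a given game. We also leave open whether smoothness of the data could take its place.

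\begin{thebibliography}{99}

\bibitem{AB} C.~D. Aliprantis and K.~C. Border, \emph{Infinite dimensional analysis}, 3rd ed., Springer, 2006.

\bibitem{Be} V.~E. Bene\v{s}, \emph{Existence of optimal stochastic control laws}, SIAM J. Control \textbf{9} (1971), 446--472.

\bibitem{CL} R. Carmona and D. Lacker, \emph{A probabilistic weak formulation of mean field games and applications}, Ann. Appl. Probab. \textbf{25} (2015), 1189--1231. Statement numbers refer to arXiv:1307.1152.

\bibitem{Ce} A. Cellina, \emph{Approximation of set valued functions and fixed point theorems}, Ann. Mat. Pura Appl. \textbf{82} (1969), 17--24.

\bibitem{CDRS} V. Chandrasekaran, T. Duff, J.~I. Rodriguez and K. Shu, \emph{Lagrangian dual sections: a topological perspective on hidden convexity}, arXiv:2510.06112.

\bibitem{Dj} M.~F. Djete, \emph{Mean field games of controls: on the convergence of Nash equilibria}, arXiv:2006.12993.

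\bibitem{DV} T. Duncan and P. Varaiya, \emph{On the solutions of a stochastic control system}, SIAM J. Control \textbf{9} (1971), 354--371.

\bibitem{EPQ} N. El Karoui, S. Peng and M.~C. Quenez, \emph{Backward stochastic differential equations in finance}, Math. Finance \textbf{7} (1997), 1--71.

\bibitem{HL} S. Hamad\`ene and J.-P. Lepeltier, \emph{Backward equations, stochastic control and zero-sum stochastic differential games}, Stochastics Stochastics Rep. \textbf{54} (1995), 221--231.

\bibitem{HS} U. Horst and T. Sato, \emph{Mean-field games with unbounded controls: a weak formulation approach to global solutions}, arXiv:2603.05624.

\bibitem{HP} Y. Hu and S. Peng, \emph{A stability theorem of backward stochastic differential equations and its application}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{324} (1997), 1059--1064.

\bibitem{HMC} M. Huang, R.~P. Malham\'e and P.~E. Caines, \emph{Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle}, Commun. Inf. Syst. \textbf{6} (2006), 221--252.

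\bibitem{JS} J. Jacod and A.~N. Shiryaev, \emph{Limit theorems for stochastic processes}, 2nd ed., Springer, 2003.

\bibitem{Kl} V. Klee, \emph{Convexity of Chebyshev sets}, Math. Ann. \textbf{142} (1961), 292--304.

\bibitem{La} D. Lacker, \emph{Mean field games via controlled martingale problems: existence of Markovian equilibria}, Stochastic Process. Appl. \textbf{125} (2015), 2856--2894.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{Mean field games}, Jpn. J. Math. \textbf{2} (2007), 229--260.

\bibitem{Mi} G.~J. Minty, \emph{Monotone (nonlinear) operators in Hilbert space}, Duke Math. J. \textbf{29} (1962), 341--346.

\bibitem{PP} E. Pardoux and S. Peng, \emph{Adapted solution of a backward stochastic differential equation}, Systems Control Lett. \textbf{14} (1990), 55--61.

\bibitem{PT} D. Possama\"i and L. Tangpi, \emph{Non-asymptotic convergence rates for mean-field games: weak formulation and McKean--Vlasov BSDEs}, arXiv:2105.00484.

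\bibitem{RSY} K.~P. Rath, Y. Sun and S. Yamashige, \emph{The nonexistence of symmetric equilibria in anonymous games with compact action spaces}, J. Math. Econom. \textbf{24} (1995), 331--346.

\end{thebibliography}

\end{document}
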